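\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jp}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Non-uniqueness in backscattering]{Non-uniqueness in inverse backscattering for complex potentials in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the backscattering map of Eskin and Ralston is not injective. For any $J$ and $N$ we construct $J$ distinct smooth complex potentials in $\RR^3$, of size $O(|x|^{-N})$, whose backscattering amplitudes agree at all energies and in all directions. The proof uses a long chain of resonances of the double dispersion operator, which appears when the Born series is inverted but not in the Born series itself.
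\end{abstract}

\maketitle

\section{Introduction and main theorems}

We show that a smooth complex potential $q(x)$, $x\in\RR^3$, with power decay of arbitrarily high order, need not be determined by the backscattering data of $H=-\Delta+q$.

Let $u_\infty(k,\theta,\theta')$ be the scattering amplitude of $H$, where $k^2$ is the energy and $\theta,\theta'\in\SP^2$ are the incident and outgoing directions. The whole amplitude determines $q$ through its high energy limit. In backscattering only the values $u_\infty(k,\theta,-\theta)$ are known. They are equivalent to the Born approximation $q_B$, defined by
\[
\widehat{q_B}(-2k\theta)=u_\infty(k,\theta,-\theta),
\]
and the basic question is whether the map $B:q\mapsto q_B$ is injective.

Since $q_B$ is complex valued even for real $q$, the problem is formally determined in the class of complex potentials. In this class Eskin and Ralston \cite{ER} proved that $B$ is a holomorphic Fredholm map between weighted H\"older spaces, and a local isomorphism at generic potentials. Their work leaves two questions open: whether the derivative of $B$ can actually degenerate, and whether two different potentials can have the same data.

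Much is known about what $q_B$ does determine. It contains the main singularities of $q$, see \cite{GU,RV,BM,back}. The gain of regularity of $q-q_B$ is governed by the quadratic term $Q_2$ of the Born series, the double dispersion operator. Mero\~no \cite{M} obtained optimal estimates for $Q_2$ on radial potentials from the geometry of the Ewald spheres. The same geometry is the starting point of our construction.

We call a potential with $|q(x)|\le C\jp{x}^{-3-\delta}$, $\delta>0$, \emph{admissible} if its Lippmann--Schwinger equation has a unique bounded solution for every $k\ge0$ and every incident direction. Then $u_\infty$ is defined at all energies.

\begin{theorem}\label{teo:main1}
Let $N\ge4$ be an integer and $J$ a prime number. There are an admissible potential $q\in C^\infty(\RR^3;\CC)$ with
\[
|\partial^\beta q(x)|\le C_\beta\jp{x}^{-N-|\beta|}\qquad\text{for all }\beta,
\]
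and a rotation $O$, such that the potentials $q,\,q\circ O,\dots,q\circ O^{J-1}$ are pairwise distinct and have the same backscattering amplitude $u_\infty(k,\theta,-\theta)$ for all $k\ge0$ and $\theta\in\SP^2$.
\end{theorem}

Thus there is no bound on the number of potentials sharing the same data. After a dilation, the potentials can be taken arbitrarily small in $W^{s,r}(\RR^3)$ for any given $s\ge0$ and $r>3/2$.

Theorem \ref{teo:main1} is obtained by bifurcation from the following result, which answers the first of the two questions. The Banach space $X$, on which $B$ is holomorphic, is defined at the end of this section.

\begin{theorem}\label{teo:main2}
There is a Schwartz potential $q_0$, with $\widehat{q_0}$ compactly supported, with the following properties.
\begin{enumerate}
\item[(a)] For $z$ in a neighbourhood of the closed unit disc, $zq_0$ is admissible and its Born series converges at every energy.
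\item[(b)] The derivative $DB(q_0)$ has a nontrivial kernel, both in $L^2(\RR^3)$ and in $X$.
\end{enumerate}
\end{theorem}

The potentials in Theorem \ref{teo:main1} are not real valued, and we do not obtain compact support or decay faster than every power. The uniqueness problem for real compactly supported potentials is not settled here.

To prove Theorem \ref{teo:main2} we take a sum of modulated bumps of width $L\gg1$, with frequencies $\xi_1,\dots,\xi_m$. In the Born series, an intermediate wave gains a factor $L$ when its momentum lies on the Ewald sphere. For our frequencies this never happens nine times in a row, so the series converges for amplitudes up to $L^{-9/10}$. The inverse of $DB$, on the other hand, contains iterates of $Q_2$, and the Ewald sphere changes at each iteration. We place the frequencies along a spiral so that $m$ consecutive iterations are resonant, and we close the spiral with one more bump. A Taylor coefficient of the determinant of $DB$ then has size $L^m$. This is too large for the determinant to be free of zeros.

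Several ingredients have precedents. Complex potentials with one-sided Fourier support are known to have a triangular Born series, see \cite{Ga,LM}. Comparing the growth of a determinant with its Taylor coefficients is a familiar way of producing scattering resonances, see \cite{Ch}. The bifurcation step is a standard degree argument, as in \cite{Ize}.

Earlier results on uniqueness are of a positive nature. Generic uniqueness and uniqueness for small potentials were proved in \cite{ER,St,La,MU}. Rakesh and Uhlmann \cite{RU} proved uniqueness for smooth real compactly supported potentials whose difference has controlled angular derivatives. They also point out a gap in the proof of general uniqueness announced in \cite{Ra}, and the problem is described as open in \cite{GL}. Counterexamples are known when the energy is fixed (see the discussion in \cite{WY}) or bounded \cite{LM}. We know of no earlier example of two integrable potentials in $\RR^3$ with the same backscattering data at all energies.

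We write $\jp{x}=(1+|x|^2)^{1/2}$, $e_\zeta(x)=e^{i\zeta\cdot x}$ and $\widehat f(\xi)=\int e_{-\xi}f$. The space $X$ consists of the $q$ such that $\widehat q$ lies in the closure of $C_c^\infty(\RR^3)$ for the norm $\norm{\jp{\xi}^2\widehat q}_{C^{1/2}}$. This is the space $H_{1/2,2}$ of \cite{ER}. It embeds continuously and densely in $L^2(\RR^3)$. By $\Sch$ we denote the Schatten class of order $100$ on $L^2(\RR^3)$.

\section{The Born series expansion}

Let $R_k=(\Delta+k^2+i0)^{-1}$, with kernel $-e^{ik|x-y|}/(4\pi|x-y|)$. Admissibility of $q$ means that $I-R_kq$ is invertible on $L^\infty$ for all $k\ge0$. For $\zeta=k\theta$ the scattering solution is $u=(I-R_kq)^{-1}e_\zeta$, and
\begin{equation}\label{eq:B}
\widehat{B(q)}(-2\zeta)=\int e_\zeta\,q\,u\,dx,\qquad
\widehat{DB(q)p}\,(-2\zeta)=\int p\,u^2\,dx .
\end{equation}
The second formula follows from the first and the symmetry of the kernel of $R_k$. We use the following result.

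\begin{theorem}[Eskin and Ralston \cite{ER}]\label{teo:ER}
Let $X'$ be the set of $q\in X$ such that, for every $k\ge0$, the equation $f=qR_kf$ has no nonzero solution $f\in X$. Then $X'$ is open, $B$ is a holomorphic map from $X'$ to $X$, and $DB(q)$ is a Fredholm operator on $X$ for $q\in X'$.
\end{theorem}

An admissible Schwartz potential belongs to $X'$. Indeed, if $f=qR_kf$ with $f\in X$, then $f$ decays rapidly, so $R_kf$ is a bounded solution of $u=R_kqu$. Conversely, let $q\in X'$ be smooth with all derivatives $O(\jp{x}^{-3-\delta})$. A bounded solution of $u=R_kqu$ is $O(\jp{x}^{-1})$ with all its derivatives, so $qu\in X$ and $u=0$. Since $R_kq$ is compact on $L^\infty$, $q$ is admissible.

The operator $G_\zeta=e_{-\zeta}R_ke_\zeta$ is a Fourier multiplier with symbol $(k^2-|\zeta+\xi|^2+i0)^{-1}$. Write $u=e_\zeta\psi_\zeta$ and $g_\zeta=q\psi_\zeta$, so that $\psi_\zeta=1+G_\zeta g_\zeta$. By \eqref{eq:B},
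\begin{equation}\label{eq:K}
DB(q)=I+K_q,\qquad K_q=2K_1[g]+K_2[g,g],
\end{equation}
where, for families of functions $g=(g_\zeta)$ and $h=(h_\zeta)$,
\[
\widehat{K_1[g]p}\,(-2\zeta)=\int e_{2\zeta}\,(G_\zeta g_\zeta)\,p\,dx,\qquad
\widehat{K_2[g,h]p}\,(-2\zeta)=\int e_{2\zeta}\,(G_\zeta g_\zeta)(G_\zeta h_\zeta)\,p\,dx .
\]
To estimate these operators we will use the inequality
\begin{equation}\label{eq:basic}
\Big\lVert\int e_{2\zeta}(x)\,a(\zeta,x)\,p(x)\,dx\Big\rVert_{L^2_\zeta}\le C\sup_\zeta\norm{a(\zeta,\cdot)}_{W^{2,2}}\norm{p}_{L^2}.
\end{equation}
It follows from Plancherel's theorem in $x$ and the Cauchy--Schwarz inequality with the integrable weight $\jp{\xi}^{-4}$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lemma:Sch}
There is a norm $\norm{\cdot}_*$, continuous on the Schwartz class, such that with $[g]=\sup_\zeta\norm{g_\zeta}_*$,
\[
\norm{K_1[g]}_\Sch\le C[g],\qquad \norm{K_2[g,h]}_\Sch\le C[g][h].
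\]
The same bounds hold uniformly if $+i0$ is replaced by $+i\varepsilon$, $0<\varepsilon<1$. If $g^\varepsilon_\zeta\to g_\zeta$ and $h^\varepsilon_\zeta\to h_\zeta$ for every $\zeta$, with $[g^\varepsilon]$ and $[h^\varepsilon]$ bounded, then the regularized operators converge in $\Sch$ as $\varepsilon\to0$.
\end{lemma}

We also need the regularized determinant of order $100$, see \cite[Chapter 9]{Si}, which we denote by $\det(I+K)$. It is holomorphic in $K\in\Sch$ and vanishes exactly when $I+K$ is not invertible. It satisfies
\begin{equation}\label{eq:det}
\log|\det(I+K)|\le C\norm{K}_\Sch^{100},\qquad
\log\det(I+K)=\sum_{j\ge100}\frac{(-1)^{j-1}}{j}\tr K^j ,
\end{equation}
where the expansion holds for small $K$.

\section{Proof of Theorem \ref{teo:main2}}

The construction has three large parameters, $m\ge10^4$, $\Lambda$ and $L$, chosen in this order. Constants may depend on $m$ and $\Lambda$ unless they are called absolute.

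Choose unit vectors $f_0,\dots,f_m$ such that any three of them are linearly independent and
\begin{equation}\label{eq:f}
f_a\cdot f_b=0\iff|a-b|=1 .
\end{equation}
This can be done inductively, taking $f_a$ in the circle orthogonal to $f_{a-1}$ and avoiding finitely many points. Changing some signs, we may assume that $0$ is interior to the convex hull of $f_1,\dots,f_4$.

Put $\eta_0=f_0$. For $a=1,\dots,m$, let $\xi_a$ be the projection of $\Lambda^af_a$ on the plane $\eta_{a-1}^\perp$, and let $\eta_a=\eta_{a-1}+\xi_a$. Finally, let $\xi_*=\eta_0-\eta_m$. Thus
\[
\xi_a\cdot\eta_{a-1}=0,\qquad \xi_1+\dots+\xi_m+\xi_*=0 .
\]
By induction, as $\Lambda\to\infty$,
\begin{equation}\label{eq:asym}
\begin{gathered}
\xi_a=\Lambda^a(f_a+o(1)),\qquad \eta_a=\Lambda^a(f_a+o(1)),\qquad \xi_*=-\Lambda^m(f_m+o(1)),\\
\xi_{a}\cdot\xi_{a-1}=-\xi_a\cdot\eta_{a-2}=-\Lambda^{2a-2}(f_a\cdot f_{a-2}+o(1)).
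\end{gathered}
\end{equation}
We call the indices $1,\dots,m,*$ \emph{letters}, and we write $\xi_A=\sum_{a\in A}\xi_a$.

Fix $\phi\ge0$ with $\phi(0)>0$ and $\widehat\phi\in C_c^\infty(\{|\xi|<1\})$. Define
\[
w_a(x)=\phi(x/L)\,e^{i\xi_a\cdot x},\qquad q_z=z_1w_1+\dots+z_mw_m+z_*w_*,
\]
for $z$ in the polydisc
\[
\mathbb P=\{|z_1|,\dots,|z_m|<L^{-9/10},\ |z_*|<L^{-20}\}.
\]
Theorem \ref{teo:main2} will follow from two propositions, valid when $\Lambda$ and then $L$ are large.

\begin{proposition}\label{prop:born}
For $z\in\mathbb P$ the potential $q_z$ is admissible and its Born series converges at every energy. Moreover, with an absolute constant $C_0$,
\[
\sup_{k\ge0}\norm{(I-R_kq_z)^{-1}}_{L^\infty\to L^\infty}+\norm{K_{q_z}}_\Sch\le L^{C_0}.
\]
\end{proposition}

\begin{proposition}\label{prop:coef}
The coefficient $\mathfrak c$ of $z_1\cdots z_mz_*$ in the Taylor series of $\log\det(I+K_{q_z})$ at $z=0$ satisfies $|\mathfrak c|\ge cL^m$, with $c>0$ independent of $L$.
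\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo:main2}]
Suppose that $\det(I+K_{q_z})$ has no zeros in $\mathbb P$. Its logarithm is then holomorphic in $\mathbb P$, vanishes at $0$, and has real part at most $CL^{100C_0}$. By Carath\'eodory's inequality for Taylor coefficients,
\[
cL^m\,L^{-9m/10-20}\le|\mathfrak c|\,L^{-9m/10-20}\le 2CL^{100C_0}.
\]
This is false if $m>1000C_0+200$ and $L$ is large. So the determinant vanishes at some point $z\in\mathbb P$, and we let $q_0$ be the corresponding potential.

Part (a) holds because $\mathbb P$ is an open polydisc. The operator $I+K_{q_0}$ has a nontrivial kernel in $L^2$, and its range is not dense in $L^2$. Hence it is not onto $X$. On $X$ it is Fredholm, and its index is zero by the homotopy $tq_0$, $0\le t\le1$. So it also has a nontrivial kernel in $X$.
\end{proof}

The rest of this section is devoted to Proposition \ref{prop:born}. Proposition \ref{prop:coef} is proved in Section \ref{sec:ewald}.

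\subsection{Chains on a sphere}

\begin{lemma}\label{lemma:sphere}
Let $\Lambda$ be large. No sphere contains points $P_0,\dots,P_8$ such that all the steps $P_i-P_{i-1}$ belong to $\{\xi_1,\dots,\xi_m\}$.
\end{lemma}

\begin{proof}
Otherwise some fixed sequence of eight letters occurs along a sequence $\Lambda\to\infty$. Centre the sphere at $0$. A step $\xi_a$ from a point $P$ satisfies $\xi_a\cdot(2P+\xi_a)=0$. If the step $\xi_a$ is taken from both $P$ and $P'$, then $\xi_a\cdot(P'-P)=0$. By \eqref{eq:asym} this is impossible when $a$ is the largest letter used between $P$ and $P'$. So in every portion of the chain the largest letter occurs only once.

Remove the largest step of the whole chain, which leaves two portions. The radius is at least half the length of that step, so all the other steps are negligible compared with the radius. Along a subsequence, the directions $P_i/|P_i|$ in one portion therefore have a common limit $\nu$, and $f_b\cdot\nu=0$ for every letter $b$ of that portion. Hence a portion uses at most two different letters, and it has at most three steps. The chain has at most seven steps, a contradiction.
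\end{proof}

\subsection{Estimate of the Born series}

\begin{proof}[Proof of Proposition \ref{prop:born}]
Let $Y=L^2(\jp{x/L}^4dx)$, with dual $Y^*=L^2(\jp{x/L}^{-4}dx)$. Multiplication by $w_a$ maps $Y^*$ to $Y$, uniformly in $L$. Agmon's estimate \cite{Ag}, the bound $|x-y|^{-1}$ for the kernel, and scaling give
\[
\norm{R_k}_{Y\to Y^*}\le CL^2(1+kL)^{-1}.
\]

By Lemma \ref{lemma:sphere}, for each chain of eight steps the equations $|P_i|^2=|P_0|^2$ form an inconsistent affine system in $P_0$. So there is $c_1\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\max_{0\le i\le8}\big||P_i|^2-k^2\big|\ge2c_1
\end{equation}
for all such chains and all $k$. Using a smooth cut-off, split $R_k=R'+R''$, where the symbol of $R'$ is supported in $\{||\xi|^2-k^2|\le c_1\}$ and the symbol of $R''$ is bounded. Then $\norm{R''}_{Y\to Y^*}\le C$.

Assume first that $z_*=0$, and expand $(q_zR_k)^9$. Multiplication by $w_a$ shifts frequencies by $\xi_a+O(1/L)$. Let $c_2>0$ be small.
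\begin{itemize}
\item If $k\le1$, the symbol of $R'$ is supported in $|\xi|\le\sqrt2$. A nonempty sum of at most eight steps has modulus greater than $4$ for large $\Lambda$. So every term containing $R'$ twice vanishes, and the other terms have norm $O(L^{2-81/10})$.
\item If $1\le k\le c_2L$, the term containing $R'$ nine times vanishes by \eqref{eq:gap}. The other terms have norm $O(L^{8-81/10})$.
\item If $k\ge c_2L$, every term has norm $O(L^{-81/10})$.
\end{itemize}
So $\norm{(q_zR_k)^9}_{Y\to Y}\le CL^{-1/10}$. Since $\norm{w_aR_k}_{Y\to Y}\le CL^2$, the term $z_*w_*$ changes $(q_zR_k)^9$ by $O(L^{-2})$. Hence the Neumann series of $(I-q_zR_k)^{-1}$ converges in $Y$, with norm $O(L^{16})$.

Next, $(I-R_kq_z)^{-1}=I+R_k(I-q_zR_k)^{-1}q_z$, and the maps $q_z:L^\infty\to Y$ and $R_k:Y\to L^\infty$ have norm $O(L^{3/2})$. This gives admissibility and the first bound.

Finally, $G_\zeta$ commutes with derivatives. Differentiating $(I-G_\zeta q_z)\psi_\zeta=1$, we find inductively that $\norm{\partial^\beta\psi_\zeta}_\infty\le L^{C_\beta}$ for large $L$, with absolute $C_\beta$. So $[g]$ is bounded by an absolute power of $L$, and the bound for $K_{q_z}$ follows from \eqref{eq:K} and Lemma \ref{lemma:Sch}.
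\end{proof}

\section{Ewald spheres and the resonant coefficient}\label{sec:ewald}

Expand both factors $u$ in \eqref{eq:B} in Born series. Then $K_{q_z}$ becomes a sum over \emph{blocks}. A block is an ordered pair $(W,W')$ of words in the letters, not both empty. Only blocks without repeated letters contribute to $\mathfrak c$.

Up to a factor $(2\pi)^{-3}z_a$ for each of its letters, such a block sends $\widehat p$ to the function
\[
\omega'\longmapsto\int\widehat p(\omega)\prod_A\frac1{\xi'_A\cdot(\omega'-\xi'_A)+i0}\prod_a\widehat{w_a}(\xi_a')\,d\xi_a',\qquad \omega=\omega'-\xi'_W-\xi'_{W'} .
\]
Here $A$ runs over the nonempty initial segments of $W$ and of $W'$, so there is one denominator for each letter. We call $\omega$ the \emph{input} and $\omega'$ the \emph{output} of the block.

A \emph{diagram} is a cyclic sequence of $j\ge100$ blocks in which each of the $m+1$ letters occurs once. The output of each block is the input of the next. Let $\xi$ be any one of these frequencies, and let $D_1,\dots,D_{m+1}$ be the denominators. By \eqref{eq:det},
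\begin{equation}\label{eq:trace}
\begin{gathered}
\mathfrak c=(2\pi)^{-3(m+1)}\sum_{\text{diagrams}}(-1)^{j-1}\,\mathcal I,\\
\mathcal I=\int d\xi\int\delta\Big(\sum_a\xi'_a\Big)\prod_i\frac1{D_i+i0}\prod_a\widehat{w_a}(\xi'_a)\,d\xi'_a .
\end{gathered}
\end{equation}
Indeed, with $+i\varepsilon$ in place of $+i0$ the product of the blocks is a trace class operator with a smooth kernel. Its trace is the integral of the diagonal, and Lemma \ref{lemma:Sch} allows us to let $\varepsilon\to0$. The estimates below are uniform in $\varepsilon$.

Write $D_i(\xi)$ for the value of $D_i$ when $\xi_a'=\xi_a$ for all $a$. A denominator is \emph{resonant} at $\xi$ if $D_i(\xi)=0$, and a block is \emph{resonant} if all its denominators are. In a given block put $P_A=\xi_A-\omega'/2$. Then
\[
\xi_A\cdot(\omega'-\xi_A)=|\omega'/2|^2-|P_A|^2,\qquad \omega=-(P_W+P_{W'}).
\]
So resonance means that $P_A$ lies on the sphere of radius $|\omega'|/2$, the Ewald sphere of the block. In a resonant block each $\xi_b$ is a chord of this sphere. Therefore
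\begin{equation}\label{eq:res}
|\omega|\le|\omega'|,\qquad|\xi_b|\le|\omega'|,\qquad \xi_b\cdot\Big(\omega+\sum_{c\ne b}\pm\,\xi_c\Big)=0
\end{equation}
for every letter $b$ of the block. The sum runs over the other letters of the block, with suitable signs.

\subsection{Estimate of a diagram}

We localize $\mathcal I$ by smooth partitions of unity in $\xi$.

\begin{lemma}\label{lemma:size}
There is $R>0$, independent of $L$, such that the region $|\xi|\ge R$ contributes $O(L^6)$ to $\mathcal I$. For $|\xi|\le 2R$, the ball of radius $1/L$ centred at $\xi$ contributes at most
\[
C\prod_{i=1}^{m+1}\frac L{1+L|D_i(\xi)|}.
\]
\end{lemma}

\begin{proof}
We first show that the resonant denominators at any point have linearly independent differentials, as functions of $\xi$ and the $\xi'_a$ on $\sum\xi_a'=0$.

Use as variables the frequencies $\omega_i$ between consecutive blocks and the points $P_A$, subject to $P_W+P_{W'}=-\omega_{i-1}$ in the $i$-th block. Suppose that $\sum t_A\,dD_A=0$, with $t_A=0$ for the non-resonant denominators. A resonant $P_A$ is nonzero, because $\xi_A\ne0$ unless $A$ contains all the letters. If $A$ is a proper initial segment, $P_A$ is a free variable that occurs in only one denominator, so $t_A=0$. If both words of a block are nonempty, varying $P_W$ gives $t_WP_W=t_{W'}P_{W'}$. In all cases, let $x_i$ be the vector $t_WP_W$ attached to a nonempty word of the $i$-th block. The coefficients of that block vanish if and only if $x_i=0$.

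Varying $\omega_i$ expresses $x_{i+1}$ linearly in terms of the coefficients of the $i$-th block. So in a nontrivial relation all the $x_i$ are nonzero. Then in every block both $P_W$ and $P_{W'}$ lie on the Ewald sphere, and $|\omega_{i-1}|\le|\omega_i|$. Going around the cycle we get equality, so $P_W=P_{W'}$, that is, $\xi_W=\xi_{W'}$. This is impossible. Indeed, we may assume $*\notin W'$. If $*\notin W$, the largest letter dominates by \eqref{eq:asym}. If $*\in W$, then $\xi_{W'}-\xi_W$ is a nonempty sum of vectors $\xi_a$ with $1\le a\le m$, which is nonzero for the same reason.

Now put $\xi'_a=\xi_a+\kappa_a/L$, and rescale $\xi$ by $L$ in the ball. The factor $L^3$ from the delta function cancels the volume of the ball. By compactness and the independence just proved, we can take the nearly resonant functions $LD_i$ as part of a coordinate system. The integral becomes the pairing of $\prod L\,(y_i+LD_i(\xi)+i0)^{-1}$ with a bounded family of test functions. This gives the second bound.

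For large $|\xi|$ we have $D_A=\xi'_A\cdot\xi+O(1)$. Work near a fixed direction $\nu=\xi/|\xi|$. The denominators with $\xi_A\cdot\nu\ne0$ have size $|\xi|$. We claim that there are at most three others. Their successive differences within each word are disjoint nonempty sets of letters whose sums are orthogonal to $\nu$. At most one of these sets contains $*$, and three disjoint sets without $*$ have linearly independent sums by \eqref{eq:asym}. This proves the claim.

These three sets $A$ do not cover all the letters, since $j\ge4$. So the corresponding denominators have independent gradients in the $\kappa_a$, of size $|\xi|/L$, and each of them costs at most $CL/|\xi|$. The region contributes at most $CL^{3}\cdot L^3\int_{|\xi|\ge R}|\xi|^{-m-1}d\xi$.
\end{proof}

\subsection{The most resonant diagrams}

We write $\{a\}$ for either of the two blocks whose only letter is $a$. The block $\{a\}$ with input $\omega$ has the single denominator $\xi_a\cdot\omega$.

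\begin{lemma}\label{lemma:class}
Let $\Lambda$ be large, and consider a diagram and a point $\xi$.
\begin{enumerate}
\item[(a)] If at most four denominators are non-resonant, the diagram contains consecutive resonant blocks $\{a\},\{a+1\},\{a+2\}$, and the input of the first is $\eta_{a-1}$.
\item[(b)] If at most one denominator is non-resonant, then exactly one is, and the diagram has one of the forms
\[
\text{\rm(I)}\quad\{1\},\{2\},\dots,\{m\},\{*\};\qquad\qquad\text{\rm(II)}\quad\{2\},\dots,\{m\},E .
\]
In {\rm(II)}, the block $E$ consists of the letters $1$ and $*$, and $1$ is the first letter of its word.
\end{enumerate}
\end{lemma}

\begin{proof}
There are finitely many diagrams, so we may fix one and argue along a sequence $\Lambda\to\infty$. We pass to subsequences whenever convenient.

(a) By Lemma \ref{lemma:sphere}, each word has at most $51$ letters. Since $m\ge10^4$, there is a run of ten consecutive resonant blocks that do not contain $*$. Call a block of the run \emph{small} if its largest letter $a$ satisfies $\Lambda^a=o(|\omega'|)$, and \emph{large} otherwise. By \eqref{eq:res}, a large block has $|\omega'|\simeq\Lambda^a$.

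In a small block the input and the output have the same limiting direction $\nu$, and $f_b\cdot\nu=0$ for all its letters. So at most two small blocks are consecutive, and two of the first six blocks are large. The modulus of the frequency does not decrease along the run. So the largest letter $c$ of the second large block exceeds that of the first, and its output is $\Lambda^c(f_c+o(1))$. We now use the following fact.

\smallskip
\noindent$(\dagger)$ \emph{A resonant block that contains neither $*$ nor $c$, and has input $\omega=\Lambda^c(f_c+o(1))$, is $\{c-1\}$ or $\{c+1\}$.}
\smallskip

To prove it, let $a$ be the largest letter of the block. If $a<c$, then \eqref{eq:res} gives $f_b\cdot f_c=0$ for every letter $b$, and the block is $\{c-1\}$ by \eqref{eq:f}. If $a>c$, any other letter $b$ satisfies $f_b\cdot f_a=0$. In that case $b=a-1$, $c\le a-2$, and $\xi_{a-1}\cdot(\omega\pm\xi_a)=0$. This is impossible, since $|\xi_{a-1}\cdot\xi_a|\simeq\Lambda^{2a-2}$ while $\xi_{a-1}\cdot\omega=O(\Lambda^{2a-3})$. So the block is $\{a\}$, and $f_a\cdot f_c=0$ gives $a=c+1$. This proves $(\dagger)$.

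Letters are not repeated. So after the second large block there is at most one block $\{c-1\}$, and then come $\{c+1\},\{c+2\},\{c+3\}$. Put $a=c+1$, and let $\omega$ be the input of $\{a\}$. The three resonance conditions say that $\omega-\eta_{a-1}$ is orthogonal to $\xi_a$, $\xi_{a+1}$ and $\xi_{a+2}$. Hence $\omega=\eta_{a-1}$.

(b) The modulus of the frequency increases strictly in the three blocks found in (a), and does not decrease in any resonant block. So some block $E$ is not resonant, and all the other blocks are resonant.

We first move forward from those three blocks. Suppose that we have reached the frequency $\eta_b$ and that the next block is not $E$. If it does not contain $*$, it is $\{b+1\}$ by $(\dagger)$. We claim that it cannot contain $*$.

Suppose it does. The condition \eqref{eq:res} for the letter $*$ shows that $b<m$ and that $m$ is not in the block. Any letter $c\neq *$ of the block then satisfies $f_c\cdot f_m=0$, so $c=m-1$ and $b\le m-2$. But
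\[
\xi_{m-1}\cdot\xi_*=\Lambda^{2m-2}(f_m\cdot f_{m-2}-1+o(1)),\qquad\xi_{m-1}\cdot\eta_b=O(\Lambda^{2m-3}),
\]
which contradicts \eqref{eq:res}. So the block is $\{*\}$, and $\xi_*\cdot\eta_b=0$. For $b\le m-2$ this contradicts \eqref{eq:f}. For $b=m-1$ it fails because $\xi_*\cdot\eta_{m-1}=(\eta_0-\eta_{m-1})\cdot\eta_{m-1}$. This proves the claim.

Next we move backward. Consider a block with output $\eta_c$, $c<a$. It does not contain the letter $a$. We claim that its only possible resonant denominator is the one with $A=\{c\}$.

Resonance implies $|\xi_A|\le|\eta_c|$. If $*\in A$, then $-\xi_A$ is the sum over the complement of $A$, which contains $a$, and this sum is too large. So $A\subset\{1,\dots,c\}$, and the claim is clear for $c\le1$. For $c\ge2$, the orthogonal vectors $\xi_A$ and $\eta_c-\xi_A$ are complementary partial sums of $\eta_0,\xi_1,\dots,\xi_c$. By \eqref{eq:f} their leading terms are $\xi_c$ and $\xi_{c-1}$, in some order. Write them as $\xi_c+V$ and $\eta_{c-1}-V$. Their product is
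\[
-\xi_c\cdot V+V\cdot(\eta_{c-1}-V).
\]
If $V\ne0$, its leading index is at most $c-2$, so the first term is nonzero and dominates the second. Hence $V=0$ and $A=\{c\}$, as claimed.

Thus, moving backward, we meet only blocks $\{c\}$ with output $\eta_c$ until we reach $E$. It follows that $E$ has some input $\eta_b$ and some output $\eta_c$, and that its letters are $b+1,\dots,m$, the letter $*$, and $1,\dots,c$. It has one non-resonant denominator and at most one resonant denominator, with $A=\{c\}$. So either $E=\{*\}$, or $c=1$, $b=m$ and $1$ is the first letter of its word.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coef}]
Fix a diagram and a point of $\{|\xi|\le2R\}$ at which exactly $r$ denominators are resonant. By Lemma \ref{lemma:size}, a small neighbourhood of the point contributes at most
\[
CL^3\int\prod_i\frac{L}{1+L|D_i(\xi)|}\,d\xi .
\]
If $r\le m-4$, this is $O(L^{m-1})$. If $r\ge m-3$, Lemma \ref{lemma:class}(a) gives three resonant denominators with independent gradients in $\xi$, and the bound is $O(L^r\log^3L)$. So up to an error $o(L^m)$, only the diagrams (I) and (II) contribute, and only near the point where the output of $\{m\}$ is $\eta_m$.

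In all these diagrams, take $\xi$ to be the output of $\{m\}$ plus $\xi'_*$. The resonant denominators are then the same $m$ functions
\[
\xi'_a\cdot(\xi+\xi'_1+\dots+\xi'_{a-1}),\qquad a=1,\dots,m .
\]
Put $D=\xi_*\cdot\eta_m$ and $d=\xi_1\cdot\eta_m$. By \eqref{eq:f} and \eqref{eq:asym}, $0<|d|<|D|$. There are $2^{m+1}$ diagrams of type (I). They have $m+1$ blocks, and their non-resonant denominator equals $D$. The diagrams of type (II) have $m$ blocks. In $2^m$ of them the letters $1$ and $*$ are in the same word, and the non-resonant denominator is $(\xi_1+\xi_*)\cdot\eta_m=D+d$. In the other $2^m$ it is $\xi_*\cdot(\eta_m+\xi_1)=D-d$.

Substitute $\xi=\eta_0+\kappa/L$ and $\xi'_a=\xi_a+\kappa_a/L$. By Lemma \ref{lemma:size}, the unit ball centred at $\kappa$ contributes $O\big(L^m\prod_a\jp{\xi_a\cdot\kappa}^{-1}\big)$. This product is integrable in $\kappa$, because any three of the $\xi_a$ are independent. By dominated convergence,
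\[
\lim_{L\to\infty}\frac{\mathfrak c}{L^m}=\frac{(-2)^m}{(2\pi)^{3(m+1)}}\Big(\frac2D-\frac1{D+d}-\frac1{D-d}\Big)\,\mathcal I_0,
\]
where
\[
\mathcal I_0=\int d\kappa\int\delta\Big(\sum\kappa_a\Big)\prod_{a=1}^m\frac1{\eta_{a-1}\cdot\kappa_a+\xi_a\cdot(\kappa+\kappa_1+\dots+\kappa_{a-1})+i0}\,\prod_a\widehat\phi(\kappa_a)\,d\kappa_a .
\]
The factor in parentheses equals $-2d^2/(D(D^2-d^2))$, which is not zero.

It remains to see that $\mathcal I_0\neq0$. Write $(y+i0)^{-1}=-i\int_0^\infty e^{ity}dt$. Then $i^m\mathcal I_0$ is a positive multiple of
\[
\int_{\RR^3}\int_{(0,\infty)^m}\delta\Big(\sum_{a=1}^mt_a\xi_a\Big)\,\phi(y)\prod_{a=1}^m\phi\Big(y+t_a\eta_{a-1}+\sum_{b>a}t_b\xi_b\Big)\,dt\,dy .
\]
Here the delta function is the limit of the positive Gaussians produced by a Gaussian cut-off in $\kappa$. For large $\Lambda$ the origin is interior to the convex hull of $\xi_1,\dots,\xi_m$. So $\{t\in(0,\infty)^m:\sum t_a\xi_a=0\}$ is a nonempty cone of dimension $m-3$. Since $\phi\ge0$ and $\phi(0)>0$, the integral is positive.
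\end{proof}

\section{Proof of Theorem \ref{teo:main1}}

Let $M=2N$, and let $O$ be the rotation of angle $2\pi/(MJ)$ about the $x_3$ axis. Consider the projection
\[
\Pi f=\frac1M\sum_{l=0}^{M-1}f\circ O^{Jl}-\frac1{MJ}\sum_{l=0}^{MJ-1}f\circ O^l .
\]
It keeps the azimuthal harmonics whose order is a multiple of $M$ but not of $MJ$. We look for $q=zw+p$, where $w$ is a Schwartz function invariant under $O$, $p=\Pi p\ne0$, and
\begin{equation}\label{eq:F}
\Pi B(zw+p)=0 .
\end{equation}
Such a $q$ is invariant under $O^J$ but not under $O$. As $J$ is prime, the potentials $q\circ O^l$, $0\le l<J$, are distinct. On the other hand, $B$ commutes with rotations, so \eqref{eq:F} says that $B(q)$ is invariant under $O$. Hence all these potentials have the same data.

\subsection{A symmetric family}

Let $q_0$ be given by Theorem \ref{teo:main2}. For a large $T$ put
\[
w=\sum_{l=0}^{MJ-1}q_l',\qquad q_l'(x)=q_0(O^lx-(T,0,0)).
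\]
By the analytic Fredholm theorem, we can fix a small $\epsilon>0$ such that $I+K_{zq_0}$ is invertible on $L^2$ for $|z-1|=\epsilon$.

\begin{lemma}\label{lemma:sym}
For large $T$, the potential $zw$ is admissible for $|z|\le1+\epsilon$. Moreover, there is $z_0$ with $|z_0-1|<\epsilon$ such that $I+K_{z_0w}$ is not invertible on $\Pi L^2$.
\end{lemma}

\begin{proof}
All estimates are uniform in $z$ and $\zeta$. Let $y_l$ be the centre of $q_l'$, so that $|y_l-y_{l'}|\ge cT$ for $l\ne l'$. The operator $R_kq'_l$ maps $L^\infty$ to functions of size $O(\jp{x-y_l}^{-1})$. Hence, on $L^\infty$,
\[
I-zR_kw=\prod_l(I-zR_kq_l')+O(1/T).
\]
By Proposition \ref{prop:born}, $zw$ is admissible, and the inverse is uniformly bounded.

Let $\psi_\zeta$ correspond to $zw$, and let $g^l_\zeta=zq_l'\psi_\zeta$. The function $G_\zeta g^l_\zeta$ and its derivatives are $O(\jp{x-y_l}^{-1})$. So $g^l$ differs from the family $g$ of the single potential $zq'_l$ by $O(1/T)$, in every Schwartz norm centred at $y_l$. For $l\ne l'$, \eqref{eq:basic} gives
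\[
\norm{K_2[g^l,g^{l'}]}\le C\norm{\jp{\cdot-y_l}^{-1}\jp{\cdot-y_{l'}}^{-1}}_{L^2}=O(T^{-1/2}).
\]
Together with Lemma \ref{lemma:Sch}, this shows that $K_{zw}=\sum_lK_{zq_l'}+o(1)$ in operator norm as $T\to\infty$.

Each $K_{zq_l'}$ is the conjugate of the compact operator $K_{zq_0}$ by a rigid motion, and large translations tend weakly to zero. So $K_{zq_l'}K_{zq_{l'}'}\to0$ for $l\ne l'$, and
\[
I+K_{zw}=\prod_l(I+K_{zq_l'})+o(1).
\]
In particular $(I+K_{zw})^{-1}$ is bounded on the circle $|z-1|=\epsilon$, uniformly in $T$.

If $I+K_{zw}$ were invertible on $\Pi L^2$ throughout the disc, the maximum principle would give the same bound at $z=1$. But let $p_0\ne0$ be in the kernel of $I+K_{q_0}$, and put
\[
p_T(x)=\sum_{l=0}^{MJ-1}e^{2\pi il/J}p_0(O^lx-(T,0,0)).
\]
Then $p_T\in\Pi L^2$, $\norm{p_T}^2\to MJ\norm{p_0}^2$ and $(I+K_w)p_T\to0$. This is a contradiction for large $T$.
\end{proof}

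\subsection{Bifurcation}

Fix such a $T$. By Theorem \ref{teo:ER}, $F(z,p)=\Pi B(zw+p)$ is holomorphic for $z$ in the disc $|z|<1+\epsilon$ and small $p\in\Pi X$. Clearly $F(z,0)=0$.

The derivative $D_pF(z,0)$ is the restriction of $I+K_{zw}$ to $\Pi X$. It is Fredholm, and it is the identity for $z=0$. So it has index zero and is invertible outside a discrete set of values of $z$. It is not invertible at $z_0$, since by Lemma \ref{lemma:sym} its range is not dense in $\Pi L^2$.

The Lyapunov--Schmidt reduction turns \eqref{eq:F}, near $(z_0,0)$, into a holomorphic equation $h(z,s)=0$ with $s,h\in\CC^n$ for some $n\ge1$. Here $h(z,0)=0$, and $\det\partial_sh(z,0)$ vanishes at $z_0$ but not at nearby points.

Suppose that all zeros of $h$ near $(z_0,0)$ had $s=0$. Then $0$ would be an isolated singular zero of $h(z_0,\cdot)$, so it would have multiplicity at least two \cite[Chapter 5]{GH}. The total multiplicity is preserved under small perturbations. But for $z\ne z_0$ the only zero would be $s=0$, which is simple. This contradiction shows that \eqref{eq:F} has solutions with $p\ne0$ arbitrarily close to $(z_0,0)$.

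\subsection{Regularity and decay}

Let $q=zw+p$ be such a solution. For now we only know that $p\in X$.

Let $\mathcal G$ be the group generated by translations, rotations and the dilations $f\mapsto\lambda^2f(\lambda\,\cdot)$. It acts strongly continuously on $X$ and commutes with $B$. Consider the map
\[
\Phi(q_1,\dots,q_J)=\big(B(q_1)-B(q_J),\dots,B(q_{J-1})-B(q_J),\,q_1+\dots+q_J\big).
\]
Its derivative at $(z_0w,\dots,z_0w)$ is Fredholm. Choose a finite set $\ell$ of linear functionals that is injective on the kernel of this derivative, each given by integrating some $\widehat{q_l}$ against a function in $C_c^\infty$. Then $(\Phi,\ell)$ has a holomorphic left inverse $\Psi$ near that point.

The tuple $\mathbf q=(q\circ O^l)_{0\le l<J}$ satisfies $\Phi(\mathbf q)=(0,\dots,0,Jzw)$. If the solution is close enough to $(z_0,0)$, then for $\gamma\in\mathcal G$ near the identity,
\[
\gamma\mathbf q=\Psi\big(0,\dots,0,\,Jz\,\gamma w,\,\ell(\gamma\mathbf q)\big).
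\]
The right-hand side is a smooth function of $\gamma$, because $w$ and the test functions are Schwartz. So $\gamma\mapsto\gamma p$ is smooth with values in $X$.

It follows that $\widehat p$ stays bounded under any product of the operators $\xi_a$, $\xi\cdot\nabla$ and $\xi_a\partial_b-\xi_b\partial_a$, where the indices now denote coordinates. Thus $\widehat p$ is smooth away from $0$, and $|\xi|^{|\beta|}\partial^\beta\widehat p$ is bounded and rapidly decreasing for every $\beta$.

Suppose now that $|\widehat p(\xi)|\le C|\xi|^\sigma$ near $0$. Interpolation on dyadic annuli gives $|\xi|^{|\beta|}|\partial^\beta\widehat p|\le C_\beta|\xi|^s$ for every $s<\sigma$. Summing over the annuli, we get
\begin{equation}\label{eq:decay}
|\partial^\beta p(x)|\le C_\beta\jp{x}^{-3-s-|\beta|}\qquad\text{for all }\beta.
\end{equation}
Since $p=\Pi p$, we have $\widehat p(0)=0$, so we may take $\sigma=1/2$. Hence \eqref{eq:decay} holds with $s=1/4$. In particular $q$ is smooth, and it is admissible because $q\in X'$.

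Finally we improve $s$. Assume \eqref{eq:decay} for some $s\geq 1/4$, put $\sigma=s+1/3$, and suppose that $2\sigma<M$. By \eqref{eq:B},
\[
\widehat{B(q)}(-2\zeta)-\widehat q(-2\zeta)=b_k(e_\zeta,e_\zeta),\qquad b_k(f,h)=\int fq\,(I-R_kq)^{-1}R_k(qh)\,dx .
\]
If $|f|,|h|\le\jp{x}^\sigma$, then $qf$ and $qh$ are $O(\jp{x}^{-8/3})$, and $(I-R_kq)^{-1}R_k(qh)=O(\jp{x}^{-2/3})$ uniformly for $k\le1$. So $|b_k(f,h)|\le C$.

Write $e_\zeta=P+E$, where $P$ is the Taylor polynomial of degree $\lfloor\sigma\rfloor$ in $\zeta\cdot x$. Then $|E|\le Ck^\sigma|x|^\sigma$ and $|P|\le C\jp{x}^\sigma$, so
\[
b_k(e_\zeta,e_\zeta)=b_k(P,P)+O(k^\sigma).
\]
For fixed $k$, $b_k(P,P)$ is a polynomial in $\theta$ of degree less than $M$, so $\Pi$ annihilates it. By \eqref{eq:F}, $\widehat p=-\Pi(\widehat{B(q)}-\widehat q)$. Hence $|\widehat p(\xi)|\le C|\xi|^\sigma$ near $0$, and \eqref{eq:decay} holds with $s+1/4$ in place of $s$.

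After finitely many steps we reach $s\ge N-3$. This completes the proof of Theorem \ref{teo:main1}. \qed

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lemma:Sch}]
We may assume that $[g],[h]\le1$, where $\norm{\cdot}_*$ controls sufficiently many weights and derivatives. The bound for the kernel of $R_k$ and Agmon's estimate \cite{Ag} give, for $|\beta|\le2$ and $\rho\ge1$,
\begin{equation}\label{eq:G}
|\partial^\beta G_\zeta g_\zeta(x)|\le C\jp{x}^{-1},\qquad\norm{\partial^\beta G_\zeta g_\zeta}_{L^2(|x|\le2\rho)}\le C\rho^{3/5}\jp{\zeta}^{-1}.
\end{equation}

Decompose each operator into dyadic pieces $K^{\lambda,\rho}$, with $\lambda,\rho\ge1$. We use sharp cut-offs to $\jp{\zeta}\simeq\lambda$ and smooth cut-offs $\chi_\rho$ to $\jp{x}\simeq\rho$. The kernels are bounded, so the Hilbert--Schmidt norm of $K^{\lambda,\rho}$ is $O((\lambda\rho)^{3/2})$. We claim that in operator norm
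\begin{equation}\label{eq:piece}
\norm{K^{\lambda,\rho}}\le C(\lambda\rho)^{-1/25}.
\end{equation}
By \eqref{eq:basic} and \eqref{eq:G}, the pieces of $K_2$ have norm $O(\rho^{-2/5}\lambda^{-1})$, and those of $K_1$ have norm $O(\rho^{3/5}\lambda^{-1})$. This proves \eqref{eq:piece}, except for $K_1$ when $\rho$ is large and $\rho>\lambda^{3/2}$.

In that case we use the formula
\[
G_\zeta g_\zeta(x)=-i\int_0^\infty(e^{it\Delta}g_\zeta)(x-2t\zeta)\,dt .
\]
For $t\le\rho^{1/4}$ we have $|x-2t\zeta|\ge c\rho$ on the support of $\chi_\rho$. Since $|e^{it\Delta}g_\zeta(y)|\le C\jp{t}^{20}\jp{y}^{-20}$, this part of the kernel is $O(\rho^{-10})$, which is negligible.

For $t\ge\rho^{1/4}$ we move the propagator to the other factor:
\[
\Big|\int e_{2\zeta}(x)\,\chi_\rho p(x)\,(e^{it\Delta}g_\zeta)(x-2t\zeta)\,dx\Big|\le C\int\jp{y}^{-4}\,\big|(e^{it\Delta}\chi_\rho p)(y-2t\zeta)\big|\,dy .
\]
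The $L^2_\zeta$ norm of the right-hand side is at most $Ct^{-3/2}\norm{p}_{L^2}$. Integrating in $t$ gives $C\rho^{-1/8}\le C(\lambda\rho)^{-3/40}$, and \eqref{eq:piece} follows.

Interpolating between the Hilbert--Schmidt norm and the operator norm, we obtain
\[
\norm{K^{\lambda,\rho}}_\Sch\le C(\lambda\rho)^{\frac3{100}-\frac{98}{2500}},
\]
which is summable over dyadic $\lambda$ and $\rho$.

Replacing $+i0$ by $+i\varepsilon$ preserves \eqref{eq:G} and inserts a factor $e^{-\varepsilon t}$ in the time integral. So all the bounds are uniform in $\varepsilon$. Each dyadic piece converges in Hilbert--Schmidt norm by dominated convergence, which gives the last assertion.
\end{proof}

\end{document}
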